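\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Claim}[Prop]{Claim}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\begin{center}
{\bf An elementary proof of Namikawa's theorem on isolated symplectic singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2cm}

\begin{abstract}
Namikawa showed that certain toric hyperk\"{a}hler varieties are isolated symplectic
singularities with trivial local fundamental group. We prove this by textbook algebraic
geometry. The fundamental group and the isomorphism class are read off from one vector
bundle, and the symplectic form extends to a resolution by an explicit formula for its
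primitive.

MSC2020: 14B05, 14L30, 53D20
\end{abstract}

\section{Introduction}

Beauville \cite{Be} asked for isolated symplectic singularities with trivial local
fundamental group other than the closures of minimal nilpotent orbits. Examples of dimension
$4$ were found in \cite{BBFJLS}, and Namikawa \cite{Na} then obtained examples of every even
dimension $\geq 4$ among toric hyperk\"{a}hler varieties. The purpose of this note is to
simplify his proof. Recall that a normal variety is {\em symplectic} if its regular locus
carries a symplectic form whose pull-back to any resolution extends to a regular $2$-form.

The first case of the theorem is the following. Fix $n \geq 3$ and pairwise coprime integers
$0 < a_1 \le \cdots \le a_n$, and write $\ba = (a_1, ..., a_n)$. Let $\C^*$ act on $\C^{2n}$
with weight $a_i$ on the coordinate $z_i$ and weight $-a_i$ on the coordinate $w_i$. Denote
by $Y(\ba, 0)$ the affine quotient of the quadric $\sum a_iz_iw_i = 0$.

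\begin{Prop}[{\cite[Proposition 1]{Na}}]\label{1}
$Y(\ba, 0)$ is a $(2n-2)$-dimensional symplectic variety with exactly one singular point, and
its regular locus is simply connected. Different tuples $\ba$ give non-isomorphic varieties.
\end{Prop}

Both of our main points are visible in this case. First, the equation is linear in $w$, so
the part $z \neq 0$ of the quadric is a vector bundle over $\C^n - \{0\}$. Its fundamental
group and its Picard group are therefore trivial. The former fact gives the simple
connectedness, and the latter lets us recover $\ba$. Second, on the quadric
$$\sum_{i \le n} w_i\,dz_i = \sum_{i < n} \frac{z_iw_i}{a_n}\; d\log \frac{z_i^{a_n}}{z_n^{a_i}},$$
and all functions on the right are invariant. On a resolution of $Y(\ba,0)$, a logarithmic
differential has at most simple poles, while $z_iw_i$ vanishes on every divisor over the
singular point. Hence this $1$-form extends, and so does its differential, the symplectic
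form.

These arguments are no longer for a torus of higher rank, so we write them out only once, in
the generality of \cite[Proposition 4]{Na}. Proposition \ref{1} is the case $d = 1$ of
Propositions \ref{2} and \ref{8} below.
\vspace{0.2cm}

{\bf Earlier work}. In \cite{Na}, simple connectedness is derived from Milnor's theorem on
hypersurface singularities and, in higher rank, from the theorem of Hamm and L\^{e} on
rectified homotopical depth. The symplectic form is extended through a GIT partial resolution
with quotient singularities, as in \cite[Proposition 2.5]{Bel} (see also
\cite[Proposition 5.1]{B-F}); Flenner's extension theorem \cite{Fl} would be another way. The
varieties $Y(\ba, 0)$ are distinguished by determining all their $\mathbf{Q}$-factorial
terminalizations. We use none of these tools.

The statements below are not new, and more general ones are known. The fundamental group of
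the regular locus was computed by Nagaoka \cite{Nag} for unimodular weight matrices, and by
Lamouret \cite{La} for all abelian Coulomb branches in his study of their hyperk\"{a}hler
metrics. Proposition \ref{8} is a case of the isomorphism theorem of Herbig, Schwarz and
Seaton \cite{HSS}. Our ingredients also have precedents. The vector bundle is the one behind
the familiar fact that a toric hyperk\"{a}hler manifold contains the cotangent bundle of a
toric variety (cf. \cite{BD}; the same open set occurs in \cite[\S 3]{HSS}). The functions
$u_k, y_k$ of Lemma \ref{7} give the usual birational map to $T^*(\C^*)^m$ (cf. \cite{BFN}).
The argument of \S 3 is the standard uniqueness argument for a universal torsor
(cf. \cite{ADHL}). Our contribution is the observation that the vector bundle and a count of
pole orders suffice for the whole theorem.

\section{Tori of arbitrary rank}

Let $d \geq 1$ and $m := n - d \geq 2$. Let $A$ be an integer $d \times n$-matrix whose
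columns $\ba_1, ..., \ba_n$ satisfy:
\vspace{0.2cm}

(*) any $d$ columns are linearly independent;
\vspace{0.1cm}

(**) any $d+1$ columns generate $\Z^d$.
\vspace{0.2cm}

These are the conditions of \cite{Na}, since the index of the lattice generated by $d+1$
columns is the greatest common divisor of their $d \times d$ minors. They appeared earlier in
3-Sasakian geometry \cite{BGMR}. We will also use (*) in the following form:
\begin{equation}\label{supp}
\mbox{a nonzero } v \in \C^n \mbox{ with } Av = 0 \mbox{ has at least } d+1
\mbox{ nonzero entries.}
\end{equation}

Let $T := (\C^*)^d$ act on $\C^{2n}$ with weight $\ba_i$ on $z_i$ and weight $-\ba_i$ on
$w_i$. Put $x_i := z_iw_i$. The moment map for $\omega := \sum dw_i \wedge dz_i$ is
$\mu = \sum x_i\ba_i$. We set
$$M := \mu^{-1}(0), \qquad Y = Y(A, 0) := \mathrm{Spec}\: \C[M]^T.$$
Here $M$ is the scheme-theoretic fiber; it will turn out to be reduced. We write
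$\pi: M \to Y$ for the quotient map, and put
$$\bar{0} := \pi(0), \qquad Y^{\circ} := Y - \{\bar{0}\}, \qquad
M^{\circ} := \pi^{-1}(Y^{\circ}).$$
The rings $\C[M]$ and $\C[Y]$ are graded by the degree of polynomials, with $\C$ in degree
$0$. Thus $Y$ is a cone with vertex $\bar{0}$, and $\pi_1(Y^{\circ})$ is its local fundamental
group.

\begin{Prop}[{\cite[Proposition 4]{Na}}]\label{2}
$Y(A, 0)$ is a $2m$-dimensional symplectic variety, its singular locus is $\{\bar{0}\}$, and
its regular locus is simply connected.
\end{Prop}

After two claims, we treat the regular locus in Lemma \ref{6} and the symplectic form in
Lemma \ref{7}. We rely on the following standard facts.
\vspace{0.2cm}

(a) The groups $\pi_1$ and $\Pic$ of a smooth irreducible complex variety do not change when
one removes a closed subset of codimension $\geq 2$, or passes to the total space of a vector
bundle. For $\pi_1$ this is general position and homotopy invariance. For $\Pic$, see
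\cite[II, 6.5 and 6.16]{Ha} and \cite[Theorem 3.3]{Fu}.

(b) A complete intersection in an affine space which is smooth outside a closed subset of
codimension $\geq 2$ is normal \cite[II, 8.23]{Ha}. On a normal variety, regular functions
extend across closed subsets of codimension $\geq 2$.
\vspace{0.2cm}

Put $N := \{x_1 = \cdots = x_n = 0\} \subset M$. This is a union of $n$-dimensional
coordinate subspaces.

\begin{Claim}\label{3}
$M$ is a normal irreducible variety of dimension $n + m$. Its open subset $M - N$ is smooth,
with $\pi_1(M - N) = 1$ and $\Pic(M - N) = 0$.
\end{Claim}

{\em Proof}. Let $U \subset \C^n$ be the set of all $z$ with at least $d$ nonzero
coordinates. Its complement has codimension $m+1$. For $z \in U$, the linear map
$w \mapsto \sum z_iw_i\ba_i$ is onto $\C^d$ by (*). Hence the open subscheme
$$V := M \cap (U \times \C^n)$$
of $M$ is a vector bundle of rank $m$ over $U$. In particular, it is smooth and irreducible
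of dimension $n+m$. Applying (\ref{supp}) to $v = (x_1, ..., x_n)$, we get
$M - N \subset V$.

Since $M$ is defined by $d$ equations, each of its components has dimension at least
$2n - d = n + m$, so none lies in $N$. Therefore $M$ is an irreducible complete intersection
of dimension $n+m$. It is smooth outside $N$, which has codimension $m \geq 2$, so it is
normal by (b). Finally, apply (a) to each step of
$$\C^n \;\supset\; U \;\longleftarrow\; V \;\supset\; M - N. \qquad \square$$

\begin{Claim}\label{4}
$M^{\circ}$ is smooth, and $\pi: M^{\circ} \to Y^{\circ}$ is a Zariski locally trivial
principal $T$-bundle.
\end{Claim}

{\em Proof}. Let $q \in Y^{\circ}$. We first find an invariant monomial $f$ with
$f(q) \neq 0$ whose variables carry at least $d+1$ different indices. If some
$x_i(q) \neq 0$, then by (\ref{supp}) the product of all such $x_i$ will do. Suppose that all
$x_i(q) = 0$. Since $\C[Y]$ is spanned by invariant monomials and $q \neq \bar{0}$, some
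nonconstant invariant monomial $f = z^{\alpha}w^{\beta}$ is nonzero at $q$. It is not a
product of $x_i$'s, so $\alpha \neq \beta$. Invariance means $A(\alpha - \beta) = 0$, and
(\ref{supp}) shows that this $f$ will do.

On $M_f := \{f \neq 0\} = \pi^{-1}(Y_f)$, the variables occurring in $f$ are invertible, and
their weights generate $\Z^d$ by (**). The Jacobian matrix of $\mu$, whose columns are
$w_i\ba_i$ and $z_i\ba_i$, therefore has rank $d$ on $M_f$, and $M_f$ is smooth. Moreover,
there are Laurent monomials $\tau_1, ..., \tau_d$ in these variables whose weights are the
standard basis of $\Z^d$. They define an equivariant morphism $\tau: M_f \to T$, and hence an
equivariant isomorphism
$$M_f \cong T \times \tau^{-1}(1), \qquad p \mapsto (\tau(p),\: \tau(p)^{-1}\cdot p).$$
Taking invariants identifies $\tau^{-1}(1)$ with the neighborhood $Y_f$ of $q$. $\square$

\begin{Cor}\label{5}
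We have $\pi_1(M^{\circ}) = 1$ and $\Pic(M^{\circ}) = 0$. Moreover,
$\Gamma(M^{\circ}, \mathcal{O}) = \C[M]$, and every morphism from $M^{\circ}$ to a torus is
constant.
\end{Cor}

{\em Proof}. The $x_i$ are functions on $Y$ vanishing at $\bar{0}$, so
$M - N \subset M^{\circ}$. As $M^{\circ}$ is smooth and $N$ has codimension $\geq 2$ in $M$,
the three equalities follow from Claim \ref{3}, (a) and (b). A unit of the graded domain
$\C[M]$ has degree $0$, so it is constant. $\square$

\begin{Lem}\label{6}
$Y$ is a normal variety of dimension $2m$ with $Y_{reg} = Y^{\circ}$, and
$\pi_1(Y^{\circ}) = 1$.
\end{Lem}

{\em Proof}. $\C[Y]$ is a normal domain, being the ring of invariants of one. By Claim
\ref{4}, $Y^{\circ}$ is smooth of dimension $n + m - d = 2m$. The bundle
$M^{\circ} \to Y^{\circ}$ has connected fibers, so $\pi_1(Y^{\circ})$ is a quotient of
$\pi_1(M^{\circ}) = 1$.

Suppose that $\bar{0}$ is a smooth point. By the graded Nakayama lemma, $\C[Y]$ is then
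generated by $2m$ elements, so $Y \cong \C^{2m}$ and $\Pic(Y^{\circ}) = 0$. Zariski locally
trivial $T$-bundles on a variety $X$ are classified by $\Pic(X)^{d}$. Hence
$M^{\circ} \cong T \times Y^{\circ}$, contrary to $\pi_1(M^{\circ}) = 1$. $\square$

\begin{Lem}\label{7}
The form $\omega$ induces a symplectic form $\omega_Y$ on $Y^{\circ}$, and $\omega_Y$ extends
to a regular $2$-form on any resolution $\nu: Z \to Y$.
\end{Lem}

{\em Proof}. Let $B = (b_{ik})$ be an $n \times m$-matrix whose columns are a basis of
$\Ker(A: \Z^n \to \Z^d)$. They are also a basis of the complex kernel, so on $M$ we can write
$$x_i = \sum_{k} b_{ik}y_k,$$
where $y_1, ..., y_m$ are linear combinations of $x_1, ..., x_n$. In particular, each $y_k$
is a regular function on $Y$ with $y_k(\bar{0}) = 0$. No $z_i$ vanishes identically on $M$,
because $\C^n \times \{0\} \subset M$. Thus $u_k := \prod_i z_i^{b_{ik}}$ is a nonzero
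invariant rational function on $M$, and by Claim \ref{4} it is a rational function on $Y$.
Consider the rational $1$-form
$$\theta := \sum_{k} y_k \frac{du_k}{u_k}$$
on $Y$. On $M^{\circ}$ we have
$$\pi^*\theta = \sum_{i, k} b_{ik}y_k \frac{dz_i}{z_i} = \sum_i x_i\frac{dz_i}{z_i}
= \sum_i w_i\,dz_i.$$
Pulling this back by local sections of $\pi$, we see that $\theta$ is regular on $Y^{\circ}$.
The closed form $\omega_Y := d\theta$ satisfies $\pi^*\omega_Y = \omega\vert_{M^{\circ}}$.

Nondegeneracy is the usual argument of symplectic reduction. Let $p \in M^{\circ}$. Since
$\mu$ is the moment map, $T_pM = \Ker(d\mu_p)$ is the $\omega$-orthogonal complement of the
tangent space to the orbit of $p$. That tangent space is $\Ker(d\pi_p) \subset T_pM$. Hence
the radical of $\omega\vert_{T_pM}$ is exactly $\Ker(d\pi_p)$, and $\omega_Y$ is
nondegenerate.

The form $\nu^*\theta$ is regular outside $\nu^{-1}(\bar{0})$. Let $E$ be a prime divisor
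contained in $\nu^{-1}(\bar{0})$, and let $s$ be a uniformizer of $\mathcal{O}_{Z,E}$. Write
$\nu^*u_k = s^{r_k}v_k$ with $r_k \in \Z$ and $v_k$ a unit. Then
$$\nu^*\theta = \sum_k (\nu^*y_k)\left(r_k\frac{ds}{s} + \frac{dv_k}{v_k}\right).$$
Since $y_k(\bar{0}) = 0$, each $\nu^*y_k$ is divisible by $s$, so there is no pole along $E$.
Thus $\nu^*\theta$ has no polar divisor on the smooth variety $Z$. It is therefore regular,
and so is $d(\nu^*\theta) = \nu^*\omega_Y$. $\square$
\vspace{0.2cm}

This completes the proof of Proposition \ref{2}.

\section{Isomorphism classes}

It remains to tell the varieties apart. Let $A'$ be an integer $d' \times n'$-matrix with
$d' \geq 1$ and $n' \geq d' + 2$ which satisfies (*) and (**). We mark the objects attached
to it with a prime.

\begin{Prop}\label{8}
Assume that $Y(A, 0)$ and $Y(A', 0)$ are isomorphic as algebraic varieties. Then $d = d'$,
$n = n'$, and some element of $GL_d(\Z)$ carries the columns of $A'$ to those of $A$, up to
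order and signs.
\end{Prop}

{\em Proof}. Identify the two varieties. By Lemma \ref{6} and Claim \ref{4}, $M^{\circ}$ and
$M'^{\circ}$ are principal bundles, for $T$ and $T'$ respectively, over the same base
$Y_{reg}$. Since $\Pic(M^{\circ}) = 0$, the second bundle becomes trivial when pulled back to
$M^{\circ}$. Hence there is a morphism $g: M^{\circ} \to M'^{\circ}$ over $Y_{reg}$, and by
symmetry there is one, $g'$, in the opposite direction.

Two morphisms over $Y_{reg}$ from $M^{\circ}$ or $M'^{\circ}$ to a principal torus bundle
differ by a morphism to the torus, which is constant by Corollary \ref{5}. We use this twice.
First, $g' \circ g$ and $g \circ g'$ are the actions of elements of $T$ and $T'$, so $g$ is
an isomorphism. Second, for each $t \in T$ there is a unique $c(t) \in T'$ such that
$$g(t \cdot p) = c(t)\cdot g(p) \quad \mbox{for all } p \in M^{\circ}.$$
The map $c$ is a homomorphism. For a fixed $p$, it is identified with the restriction
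$T \cdot p \to T' \cdot g(p)$ of $g$ to a fiber, so it is an isomorphism of algebraic groups.
In particular, $d = d'$.

By Corollary \ref{5}, $g$ induces an isomorphism $\C[M'] \cong \C[M]$, so it extends to a
$c$-equivariant isomorphism $M \cong M'$. All columns are nonzero by (*), so the origin is
the only fixed point on either side, and $g(0) = 0$. The equations of $M$ and $M'$ are
homogeneous quadrics, so their Zariski tangent spaces at $0$ are the whole representations
$\C^{2n}$ and $\C^{2n'}$. These are identified $c$-equivariantly by $dg_0$. Therefore
$c^* \in GL_d(\Z)$ takes the multiset of weights $\{\pm\ba'_1, ..., \pm\ba'_{n'}\}$ to
$\{\pm\ba_1, ..., \pm\ba_n\}$. $\square$
\vspace{0.2cm}

For $d = 1$, conditions (*) and (**) say that the $a_i$ are nonzero and pairwise coprime, and
$GL_1(\Z) = \{\pm 1\}$. So $Y(\ba, 0)$ determines the numbers $\vert a_i \vert$ up to order.
Together with Proposition \ref{2}, this proves Proposition \ref{1}.

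\end{document}
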